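# Infinitesimal toric deformations and lattice points in the unit square

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

**(1.1)** Consider the affine toric variety $Y$ of a rational polyhedral cone $\sigma$. Its space $T^1_Y$ of first-order deformations is graded by the characters of the torus. The main theorem of Altmann's paper [Al4, (2.7)] describes the piece $T^1_Y(-R)$, for every $\sigma$ and every $R$, by Minkowski summands of the polyhedron $\sigma\cap[R=1]$.

The known proof has three stages. First, $T^1_Y$ is expressed by relations among the elements of a Hilbert basis [Al1]; Egert and Süß [ES] have recently reproved this using Gröbner bases. Second, that formula is converted into the cohomology of a complex indexed by the faces of $\sigma$ [Al3]. Altmann and Sletsjøe [AS] reach the same complex through Harrison cohomology and a spectral sequence. Third, the complex is evaluated in [Al4] using the continued fraction description of $T^1$ for all cyclic quotient surface singularities.

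**(1.2)** In §2 we prove the full theorem without any of these tools. Two observations replace them.

- Since the torus is smooth, every first-order deformation comes from a derivation with values in Laurent polynomials modulo regular functions. Such derivations can be written down without knowing the equations of $Y$.
- Each edge contributes one linear equation for each lattice point in a half-open square. Altmann's three types of edges record whether these points are just the origin, lie on the diagonal, or leave it. Thus surfaces need not be treated beforehand.

Apart from elementary facts on polyhedra, we quote only the formula $T^1_A=\operatorname{Ext}^1_A(\Omega_A,A)$ for reduced $\mathbb C$-algebras $A$ of finite type [Se, §1.1].

Several ingredients are not new. Additive functions and their linearity at a vertex (Step 2 below) are in [AS, (4.1), (4.2)], and the coordinates $b,s,t$ come from [Al4, (2.8)]. Half-open parallelograms are used in [AS] and [AK]. The vector $(t-s_v)v-(t-s_w)w$ defines a lattice structure in [ACF], where the edge types are also made explicit for primitive $R$.

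**(1.3)** The remaining sections are not needed for the main theorem. In §3 we treat Altmann's deformations over smooth bases [Al2], [Al4]. One explicit basis yields both their flatness and their Kodaira–Spencer map. It is a concrete form of the polyhedral divisor construction of Ilten and Vollmert [IV]. For other constructions, see [Ma], [Pe] and the universal families of [Fi]. In §4 we recover the applications to three-dimensional Gorenstein singularities.

## 2 Reading $T^1$ off the cross cut

**(2.1)** *Notation:* Let $N$, $M$ be dual lattices and $\sigma\subseteq N_{\mathbb R}$ a pointed rational polyhedral cone. Put
$$S:=\sigma^\vee\cap M,\qquad A:=\mathbb C[S]\subseteq L:=\mathbb C[M],\qquad Y:=\operatorname{Spec}A .$$
Fix any $R\in M$ and let $Q:=\sigma\cap[R=1]$. The vertices of $Q$ are the points $v=a/n_v$, where $a$ is a primitive ray generator of $\sigma$ with $n_v:=\langle a,R\rangle\ge1$. We have $v\in N$ if and only if $n_v=1$. To each vertex we attach the strip
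$$\Pi_v:=\{u\in M\mid 0\le\langle v,u\rangle<1\}.$$

We will use three elementary facts.

(a) *For $u\in S$ and $k\in\mathbb N$, we have $u-kR\in S$ if and only if $\langle v,u\rangle\ge k$ for all vertices $v$.* Indeed, ray generators with $\langle a,R\rangle\le0$ impose no condition.

(b) *Let $F$ be a vertex or a compact edge of $Q$. There is an $r_F\in S$ vanishing on $F$ such that $u+kr_F\in S$ for $k\gg0$ whenever $u\in M$ is non-negative on $F$.* Take an element cutting out the face $\mathbb R_{\ge0}F$ of $\sigma$.

(c) *If a linear form is bounded below on a pointed polyhedron, then any two vertices at which it is $<c$ are joined by an edge path through such vertices.* This is the simplex method: from any vertex one can descend along edges to the minimal face, whose edge graph is connected.

**(2.2)** Let $V$ be the space of families $t=(t_{vw})$ of complex numbers, one for each compact edge $\overline{vw}$ of $Q$, satisfying the closing condition $\sum t_{vw}(v-w)=0$ along the oriented boundary of every compact 2-face. Its elements are the *generalized Minkowski summands* of $Q$. The following standard lemma recovers their vertices. We regard $R^\perp$ as a subspace of $N_{\mathbb C}$.

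**Lemma:** *A family $t$ belongs to $V$ if and only if there are $b_v\in R^\perp$ with $b_v-b_w=t_{vw}(v-w)$ for all compact edges. The $b_v$ are unique up to a common translation.*

**Proof:** The "if" part is clear, and uniqueness holds because the edge graph is connected.

Given $t\in V$, order the vertices by a generic linear form that is positive on $\sigma\setminus\{0\}$. Start with $b=0$ at the lowest vertex, and define successively $b_v:=b_w+t_{vw}(v-w)$ using a lower neighbor $w$. We have to show that the choice of $w$ does not matter.

If two edges descending from $v$ span a 2-face, then $v$ is the highest point of this face. So the face is compact, and its closing condition shows that both edges give the same $b_v$. By (c), applied to the vertex figure at $v$, any two descending edges are linked by a chain of such faces. $\Box$

**(2.3)** Let $W$ be the complex vector space with one coordinate $s_v$ for each vertex $v\notin N$. For a compact edge $\overline{vw}$, consider the following systems, omitting any equation that involves a non-existent variable:
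$$(0)\ \text{ no equation},\qquad (1)\ \ s_v=s_w,\qquad (2)\ \ t_{vw}=s_v,\ \ t_{vw}=s_w .$$
Their solution spaces in the variables $t_{vw},s_v,s_w$ are nested. Altmann defines $G_{vw}$ as the system whose solution space has dimension $1+\dim T^1_{\langle v,w\rangle}(-R)$. Here the subscript stands for the toric surface of the plane cone spanned by $v$ and $w$. The existence of such a system is part of the assertion.

**Theorem:** (cf. [Al4, (2.7)]) *For every $\sigma$ and every $R\in M$,*
$$T^1_Y(-R)=\{(t,s)\in V\oplus W\mid (t,s)\text{ satisfies all }G_{vw}\}\,\big/\,\mathbb C\cdot(\underline1,\underline1).$$
*Moreover, $G_{vw}$ is equivalent to*
$$(t_{vw}-s_v)\,\langle v,u\rangle=(t_{vw}-s_w)\,\langle w,u\rangle\qquad\text{for all }u\in\Pi_v\cap\Pi_w. \tag{$*$}$$

A lattice vertex $v$ vanishes on $\Pi_v$. Hence terms containing a non-existent $s_v$ are simply zero, both in $(*)$ and below.

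**(2.4) Proof:**

*Step 1: Additive functions.* The ring $L$ is a localization of $A$, and $\Omega_L$ is free. Hence $\operatorname{Ext}^1_A(\Omega_A,L)=\operatorname{Ext}^1_L(\Omega_L,L)=0$, and $0\to A\to L\to L/A\to0$ gives a graded exact sequence
$$\operatorname{Der}(A,L)\longrightarrow\operatorname{Der}(A,L/A)\longrightarrow T^1_Y\longrightarrow0 .$$
A derivation of degree $-R$ has the form $x^u\mapsto h(u)\,x^{u-R}$. By (a), the monomial $x^{u-R}$ is non-zero in $L/A$ exactly when $u$ belongs to
$$K:=\bigcup_v\,(S\cap\Pi_v).$$
So a derivation into $L/A$ is a function $h:K\to\mathbb C$ obeying the Leibniz rule
$$h(u+u')=h(u)+h(u')\qquad\text{for }u,u'\in S\text{ with }u+u'\in K .$$
Note that $u$ and $u'$ lie in every strip containing $u+u'$. We call such functions *additive*. Derivations into $L$ correspond to linear functions, that is, to elements of $N_{\mathbb C}$. Thus
$$T^1_Y(-R)=\{\text{additive functions on }K\}\,/\,\{\text{linear functions}\}.$$
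If $Q$ is empty, both sides of the theorem vanish, so assume that it is not.

*Step 2: Vertices.* We claim that $h$ is additive if and only if it is linear on each $S\cap\Pi_v$. The "if" part follows from the note above.

Conversely, let $h$ be additive. By (b), the formula $h_v(u):=h(u+kr_v)-k\,h(r_v)$ with $k\gg0$ extends $h$ from $S\cap\Pi_v$ to $\Pi_v$, and the extension respects all sums within $\Pi_v$. Choose $e\in M$ with $\langle v,e\rangle=1/n_v$. Then
$$M=(M\cap v^\perp)\oplus\mathbb Ze,\qquad \Pi_v=(M\cap v^\perp)+\{0,e,\dots,(n_v-1)e\}.$$
Now $h_v$ is a homomorphism on $M\cap v^\perp$, and $h_v(u_0+je)=h_v(u_0)+j\,h_v(e)$ for $u_0\in M\cap v^\perp$ and $0<j<n_v$. This proves the claim.

By (b), the set $S\cap\Pi_v$ has the same span as $\Pi_v$, namely $v^\perp$ if $v\in N$ and $M_{\mathbb C}$ otherwise. Since $N_{\mathbb C}=R^\perp\oplus\mathbb Cv$, we obtain
$$h(u)=\langle b_v-s_v\,v,\,u\rangle\qquad\text{on }S\cap\Pi_v$$
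with a unique $b_v\in R^\perp$ and, if $v\notin N$, a unique $s_v\in\mathbb C$.

*Step 3: Edges.* We determine which families $(b_v,s_v)$ glue to a function on $K$. For $u\in S$, the vertices $v$ with $u\in\Pi_v$ form a connected graph by (c). So the condition is that $b_v-s_vv$ and $b_w-s_ww$ agree on $S\cap\Pi_v\cap\Pi_w$ for each compact edge $\overline{vw}$. By (b), this means that they agree on $\Pi_v\cap\Pi_w$.

That set contains $M\cap v^\perp\cap w^\perp$. Agreement on this subset says that $b_v-b_w$ lies in $(\mathbb Cv+\mathbb Cw)\cap R^\perp$, so
$$b_v-b_w=t_{vw}(v-w)\qquad\text{for some }t_{vw}\in\mathbb C .$$
The difference of the two linear functions is then $(t_{vw}-s_v)v-(t_{vw}-s_w)w$, and its vanishing on $\Pi_v\cap\Pi_w$ is $(*)$.

By Lemma (2.2), additive functions modulo $R^\perp$ are therefore exactly the pairs $(t,s)\in V\oplus W$ satisfying $(*)$. A linear function $b\in N_{\mathbb C}$ with $\langle b,R\rangle=-1$ has $b_v=b+v$ and $(t,s)=(\underline1,\underline1)$. This proves the formula with $(*)$ in place of $G_{vw}$.

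*Step 4: The square.* Fix an edge and write $t=t_{vw}$. The pairs $(\langle v,u\rangle,\langle w,u\rangle)$ with $u\in M$ form a lattice $\Lambda\subseteq\mathbb Q^2$. It contains $(1,1)$, the image of $R$. Condition $(*)$ reads
$$(t-s_v)\,\alpha=(t-s_w)\,\beta\qquad\text{for all }(\alpha,\beta)\in\Lambda\cap[0,1)^2 .$$
If the origin is the only such point, this is system (0). If there are others and all lie on the diagonal, it is system (1).

Otherwise we may assume that there is a point with $\alpha<\beta$. System (2) always implies $(*)$, and now the converse holds too:

- If $\alpha>0$, then $(1-\alpha,1-\beta)$ is a second, linearly independent point in the square. Hence $t-s_v=t-s_w=0$.
- If $\alpha=0$, then $t=s_w$. If $s_v$ exists, take a point of $\Lambda$ with first coordinate $1/n_v$, and move it into the square by a multiple of $(0,\beta)$. It gives $t=s_v$.

So $(*)$ is one of the three systems. Finally, the plane cone $\langle v,w\rangle$ has cross cut $\overline{vw}$ and the same lattice $\Lambda$. Steps 1–3, applied to this cone, show that the solution space of $(*)$ has dimension $1+\dim T^1_{\langle v,w\rangle}(-R)$. Hence $(*)$ is $G_{vw}$. $\Box$

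**(2.5) Example:** For $\sigma=\langle(-1,2),(1,2)\rangle$ and $R=[0,1]$, the square contains only the origin. This gives the two-dimensional piece of $T^1$ of the cone over the rational normal quartic.

For the $A_{\ell-1}$-singularity $\sigma=\langle(0,1),(\ell,1)\rangle$ and $R=[0,q]$ with $2\le q\le\ell$, the points are $(i/q,i/q)$, so the dimension is one. For $q>\ell$, the point $(0,\ell/q)$ enters the square and $T^1_Y(-R)$ vanishes.

## 3 Flat families

**(3.1)** We recall the construction of [Al4, (3.2), (3.6)]. Let $Q=Q_0+\dots+Q_m$ be non-empty, with $Q_0\subseteq[R=1]$ and $Q_1,\dots,Q_m\subseteq[R=0]$, all having the recession cone $Q^\infty=\sigma\cap[R=0]$. Each vertex of $Q$ splits uniquely as $v=v_0+\dots+v_m$ with $v_i\in Q_i$. We require that, for each $v$, at most one $v_i$ lies outside $N$.

Embed $N$ into $N\oplus\mathbb Z^m$ by $a\mapsto(a;\langle a,R\rangle,\dots,\langle a,R\rangle)$, and put $\tilde M:=M\oplus\mathbb Z^m$. Let $\tilde\tau$ be the cone generated by $(Q^\infty;0)$, $(Q_0;0)$ and the $(Q_i;e^i)$ with $i\ge1$. It contains $\tau:=\sigma\cap[R\ge0]$. Writing $x^u$ for $x^{[u;0]}$, define
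$$\tilde\sigma:=\tilde\tau+\sigma,\qquad z_i:=x^{[0;e_i]}-x^R,\qquad B:=\mathbb C[\tilde\sigma^\vee\cap\tilde M][z_1,\dots,z_m]\subseteq\mathbb C[\tilde\tau^\vee\cap\tilde M].$$
With $X:=\operatorname{Spec}B$, we obtain morphisms $Y_{\tilde\tau}\to X\to Y_{\tilde\sigma}$, the outer terms being the toric varieties of these cones. Both morphisms are isomorphisms if $R\in\sigma^\vee$.

**Theorem:** (cf. [Al4, (3.3), (3.5)])

(i) *The map $z:X\to\mathbb C^m$ is flat with special fiber $Y$.*

(ii) *Both morphisms are birational. The first is a map of deformations inducing $Y_\tau\to Y$, and the second embeds $Y$ as a closed subvariety.*

(iii) *The Kodaira–Spencer map sends the $i$-th unit vector to $(t,s)$, where $t$ consists of the dilation factors of $Q_i$, and $s_v$ equals $0$ if $v_i\in N$ and $1$ otherwise.*

**(3.2) Proof:** For $u\in S$ put $\mu(u):=\lfloor\min\langle Q,u\rangle\rfloor$ and $\mu_i(u):=\lfloor\min\langle Q_i,u\rangle\rfloor$. At a minimizing vertex, at most one of the numbers $\langle v_i,u\rangle$ is not an integer. Hence $\mu=\mu_0+\dots+\mu_m$. Define the monomials
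$$f_i:=x^{[-R;e_i]}=1+z_ix^{-R},\qquad y_u:=x^u\prod_{i=1}^m f_i^{-\mu_i(u)}\quad(u\in S).$$

(i) We show that *the $y_u$ form a $\mathbb C[z]$-basis of $B$.* By definition of $\tilde\sigma$, the exponent of $x^u\prod f_i^{g_i}$ lies in $\tilde\sigma^\vee$ if and only if
$$u\in S,\qquad g_i\ge-\mu_i(u)\ \ (i\ge1),\qquad \textstyle\sum g_i\le\mu_0(u).$$
So the monomials in question are the $y_u\prod f_i^{k_i}$ with $k_i\ge0$ and $\sum k_i\le\mu(u)$. Expanding the product gives a $\mathbb C[z]$-combination of the elements $x^{-jR}y_u=y_{u-jR}$ with $0\le j\le\mu(u)$, where $u-jR\in S$ by (a). Thus the $y_u$ belong to $B$ and span it.

In $L[[z]]$ we have $y_u\equiv x^u$ modulo $(z)$. The terms of lowest $z$-degree in a relation among the $y_u$ would therefore give a relation among the $x^u$. Hence $B$ is free, and $B/(z)B=A$.

(ii) The cone $\tau$ has the same cross cut as $\sigma$. So (i) also applies to $Y_{\tilde\tau}$, with a basis extending that of $B$. This gives the assertion on the first morphism. The map $\mathbb C[\tilde\sigma^\vee\cap\tilde M]\to A$ is onto because $y_u\mapsto x^u$. Choosing some $u$ with $\mu(u)\ge1$, we see that the function field of $Y_{\tilde\sigma}$ contains $f_i=(y_uf_i)/y_u$. It then contains all monomials, which proves birationality.

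(iii) The connecting map of Step 1 pulls back the extension $0\to A\to L\to L/A\to0$. With the sign convention matching [Al4], it sends a derivation $D$ to the deformation
$$\{g-\varepsilon g'\mid g\in A,\ g'\equiv Dg \bmod A\}\subseteq L[\varepsilon]/(\varepsilon^2).$$
Setting $z_i=\varepsilon$ and the other parameters to zero turns $y_u$ into $x^u-\varepsilon\mu_i(u)x^{u-R}$. So the additive function of the $i$-th direction is $\mu_i|_K$.

Let $u\in S\cap\Pi_v$. We have $\mu_j(u)\le\lfloor\langle v_j,u\rangle\rfloor$ for $j=0,\dots,m$. Both sides sum to zero, so equality holds throughout. Thus $\mu_i(u)=\langle v_i,u\rangle$ if $v_i\in N$. Otherwise $v_i-v\in N$, and $\mu_i(u)=\langle v_i-v,u\rangle$. In the notation of Step 2, this means $b_v=v_i$ with $s_v$ as stated. $\Box$

## 4 The Gorenstein case

**(4.1)** Let $\sigma$ be the cone over a lattice polytope $P\subseteq[R^*=1]$, where $R^*\in M$. Call an edge of $P$ of lattice length $\ell$ *free* if $R$ is constant on it with value in $\{1,\dots,\ell\}$. We use the same word for the corresponding edge of $Q$.

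**Theorem:** (cf. [Al4, (4.2)]) *If $R\le1$ on $P$, then $T^1_Y(-R)=V/\mathbb C\cdot\underline1$. Otherwise, $T^1_Y(-R)$ consists of the $t\in V$ supported on free edges.*

**Proof:** In the first case $W=0$. In the second, consider a compact edge $\overline{vw}$ with $n_v\le n_w$, coming from an edge of $P$ of length $\ell$. Then
$$\Lambda=\{(i/n_v,\,j/n_w)\mid i,j\in\mathbb Z,\ i\equiv j\bmod\ell\},\qquad n_v\equiv n_w\bmod\ell .$$
If $n_w\le\ell$, then $n_v=n_w$, so the edge is free and has type (1). If $n_w>\ell$, then $s_w$ exists, and the point $(0,\ell/n_w)$ gives type (2).

By (c), applied to $-R$ on $P$, the non-lattice vertices form a connected graph. So all $s_v$ are equal, and we normalize them to zero. The remaining equations say that $t$ vanishes on the non-free edges. $\Box$

**(4.2)** Now let $N$ have rank three, and let $P$ be a polygon with edges $d^1,\dots,d^\nu$ of lengths $\ell_1,\dots,\ell_\nu$. Denote by $c^j\in S$ the primitive element vanishing on the $j$-th edge.

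**Corollary:** (cf. [Al4, (4.3)]) *The space $T^1_Y(-R)$ vanishes outside the following degrees.*

1. *For $R=R^*$, its dimension is $\nu-3$.*
2. *For $R=qR^*$ with $q\ge2$, it is the space of linear relations among the $d^j$ with $\ell_j\ge q$.*
3. *For $R=qR^*-pc^j\notin\operatorname{int}\sigma^\vee$ with $2\le q\le\ell_j$, its dimension is one.*
4. *If $d^j$ and $d^k$ are parallel at lattice distance $\delta$, its dimension is one for $R=qR^*+pc^j$ with $1\le q\le\ell_j$ and $1\le p\le(\ell_k-q)/\delta$.*

**Proof:** For multiples of $R^*$ this is (4.1). Let $R$ be non-constant on $P$. If $R\le1$ on $P$, then $Q$ has at most one compact edge, so $T^1_Y(-R)=0$.

Otherwise, note that there are at most two free edges, and that they are parallel. If $R$ is positive on $P$, the closing condition leaves one dimension when there are two free edges and none when there are fewer. This is case 4. If $R$ is not positive on $P$, there is no closing condition, and a free edge must be the one on which $R$ is maximal. This is case 3. $\Box$

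**(4.3)** Finally, we lift the classes of case 3 to one-parameter families. Put $d:=d^j/\ell_j$. The polygon $Q$ is unbounded, and $qR^*=1+pc^j$ on it. So its chords $Q\cap[c^j=\gamma]$, which are parallel to $d$, are compact and non-empty for all $\gamma\ge0$. Their length is a non-negative concave function of $\gamma$, hence non-decreasing. The first chord is a translate of $(\ell_j/q)\,[0,d]$, and $\ell_j/q\ge1$. Therefore
$$Q=Q_0+Q_1\qquad\text{with}\qquad Q_0:=Q\cap(Q-d),\quad Q_1:=[0,d]+Q^\infty .$$
Since $Q_1$ has lattice vertices, Theorem (3.1) applies. The Kodaira–Spencer class has $s=0$ and $t=q/\ell_j$ on the free edge, so it spans $T^1_Y(-R)$. The basis of the family is
$$y_u=x^u\,(1+zx^{-R})^{\max\{0,\,-\langle d,u\rangle\}}.$$
In particular, binomial relations within either half-space $[d\ge0]$ or $[d\le0]$ are unchanged. A relation $r+r'=\ell_jR^*+kc^j$ with $r,r'\in S$ and $\langle d,r\rangle=1=-\langle d,r'\rangle$ becomes
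$$y_r\,y_{r'}=y_{R^*}^{\ell_j}\,y_{c^j}^{k}+z\,y_{R^*}^{\ell_j-q}\,y_{c^j}^{k+p}.$$
After clearing denominators, these are the equations of [Al4, (4.7)].
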